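# Escape from a purely quartic truncated potential well under slow harmonic excitation: a three-eighths law and the breakup of the escape envelope

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a harmonically forced particle that starts from rest in a truncated quartic well. Its escape envelope has been known only through the isolated resonance approximation. Here the low-frequency branch is derived from the exact equation, with error bounds that hold for unlimited time and every forcing phase. As the frequency $\Omega$ tends to zero, the critical amplitude tends to an explicit function of the phase, equal to 1 for cosine forcing and 4 for sine forcing. For sine forcing, the absence of linear stiffness creates a further escape mechanism: the action of the particle jumps whenever the force changes sign. We prove that the threshold for escape within $n$ half-cycles is $4-(K_n+o(1))\Omega^{3/8}$, with strictly increasing constants $K_n$. The largest amplitudes that are safe forever are $4-(K_1+o(1))\Omega^{3/8}$. Below them lies a layer of width $\Omega^{3/8+o(1)}$ in which safe and escaping amplitudes alternate infinitely often and escape times are unbounded. Consequently, no single critical amplitude separates safety from escape.

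## 1. Introduction

The escape envelope of a potential well gives, for each excitation frequency, the forcing amplitude at which a particle initially at rest leaves the well. It is usually computed by keeping only the 1:1 resonance and following one trajectory of the averaged system. This approximation explains the sharp minimum of the envelope through the maximum and saddle mechanisms [1, 2]. It has been extended to damped motion [3] and to safe basins of initial conditions [4, 5]. Treatments without averaging are available for truncated parabolic wells, where the motion is linear [6].

Farid [7] applied the approximation to the purely quartic well. The left branch of his envelope is $f\approx2.094(1-0.787\,\Omega)$, independently of the forcing phase. It has no error estimate, and its accuracy was observed to degrade away from $\Omega\approx1$. He also found numerically that critical amplitudes near the saddle branch are irregular and depend on the simulation time, and left this behavior open.

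Several rigorous results are related to the problem. All solutions of the periodically forced cubic oscillator are bounded [8], but this does not locate a threshold. Under slow periodic forcing the action is a perpetual adiabatic invariant [9], and exponentially accurate averaging is possible [10]; see [11] for a parametrically forced cubic oscillator. These results need a natural frequency bounded away from zero, which fails at the bottom of a quartic well. For damped Duffing oscillators, scaling laws under strong forcing were found in [12]. Eilenberger and Schmidt [13] described such motion formally by alternating adiabatic stages and kicks, and we use the same picture.

The present work gives three results for the exact undamped equation.

1. The all-time threshold equals an explicit function $f_0(\psi)$ of the forcing phase, up to $O((\Omega\ln\frac1\Omega)^{3/8})$, uniformly in the phase (Theorem 1).
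2. For sine forcing, the envelope breaks up into a layer of interlaced safe and escaping amplitudes (Theorem 2).
3. The upper edge of the layer, and the threshold for each fixed number of half-cycles, have sharp asymptotics with exponent $3/8$ (Theorem 3). In particular, the exponent in Theorem 1 is optimal.

The limit $f_0$ is the one that classical adiabatic theory suggests. The main contributions are the uniform error bound and Theorems 2 and 3.

Section 2 defines the model, and Section 3 constructs confining invariant tori. Section 4 determines the maximal displacement, and Section 5 derives the escape thresholds. Section 6 concludes. Two longer proofs are given in the appendices.

## 2. Model description

The potential is $U(q)=\min(q^4,1)$. Inside the well,

$$\ddot q+4q^3=f\sin(\Omega\tau+\psi),\qquad q(0)=\dot q(0)=0. \tag{1}$$

The equation of motion in [7] has $\psi=\pi/2$, and the Hamiltonian used there has $\psi=0$.

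An amplitude $f\ge0$ is *escaping* if $|q(\tau)|=1$ for some $\tau>0$, and *safe* otherwise. The truncation has no effect before escape, so we solve Eq. (1) for all $q$. Define

$$f^-=\inf\{f\text{ escaping}\},\qquad f^+=\sup\{f\text{ safe}\},$$

$$f_n=\inf\{f:\text{ escape occurs by time }n\pi/\Omega\}.$$

A single critical amplitude exists exactly when $f^-=f^+$.

The substitution $q=(f/4)^{1/3}x$, $t=(2f)^{1/3}\tau$ gives

$$x_{tt}+x^3=\sin(\varepsilon t+\psi),\qquad \varepsilon=\Omega/(2f)^{1/3}. \tag{2}$$

Below, $c$ and $C$ are positive constants independent of the small parameters.

## 3. Action-angle variables and invariant tori

Freeze the force at a value $\lambda$, and let $H_\lambda=\frac12v^2+\frac14x^4-\lambda x$. Let $(I,\theta)$ be its action-angle variables, with $\theta=0$ at the right turning point $X(I,\lambda)$. Write $H_\lambda=\mathcal H(I,\lambda)$ and $\omega=\mathcal H_I$. When $\lambda$ varies in time, the Hamiltonian becomes

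$$\mathcal H(I,\lambda)+\lambda_t\,S(I,\theta,\lambda). \tag{3}$$

By reversibility, $S$ can be chosen odd in $\theta$. All these functions are analytic for $I>0$. By scaling, $X$ and $\omega$ are homogeneous of degree $1/3$ in $(I,\lambda)$, and $S$ is homogeneous of degree 0.

For $\lambda=1$ the equilibrium $x=1$ is nondegenerate. The Birkhoff normal form converges in one degree of freedom, so $B(x,v)=\sqrt I e^{i\theta}$ is a real-analytic diffeomorphism of the plane onto $\mathbb C$. Near $I=0$, the functions $X$ and $S$ are therefore analytic in $\sqrt I$, with $S=O(\sqrt I)$. The standard anharmonic frequency correction [14, §28] gives

$$G(I):=\mathcal H(I,1)+\tfrac34=\sqrt3\,I-\tfrac7{24}I^2+O(I^3). \tag{4}$$

**Lemma 1.** *There are constants $A,C,\lambda_0>0$ such that the following holds for small $\varepsilon$. Put $\iota_\varepsilon=A(\varepsilon\ln\frac1\varepsilon)^{3/4}$.*

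*(a) For each $\iota\in[\iota_\varepsilon,2]$, Eq. (2) has an invariant torus in the extended phase space that surrounds the frozen equilibrium. On it, $|I-\iota|\le C\varepsilon\iota^{-1/3}$.*

*(b) If the force in Eq. (2) is multiplied by a factor in $[0,\lambda_0]$, the solution from rest stays in $|x|<1$ forever.*

The proof is in Appendix A.

## 4. Maximal transient displacement

### 4.1. Arbitrary forcing phase

By homogeneity, the initial action is

$$I_0=\frac{|\sin\psi|}{\pi}\int_0^{4^{1/3}}\sqrt{2x-x^4/2}\,dx=\frac{\sqrt2}{3}|\sin\psi| .$$

If $I_0\ge2\iota_\varepsilon$, the solution lies between two tori of Lemma 1, and $|I(t)-I_0|\le C\varepsilon I_0^{-1/3}$ for all $t$. Otherwise it lies inside the torus with $\iota=3\iota_\varepsilon$. In both cases $|I(t)-I_0|\le C\iota_\varepsilon$.

The turning point increases with $\lambda$. Indeed, $\mathcal H_\lambda=-\langle x\rangle$, where the average is over the frozen orbit. Differentiating $X^4/4-\lambda X=\mathcal H$ then gives $(X^3-\lambda)X_\lambda=X-\langle x\rangle>0$. By symmetry, $|x(t)|\le X(I(t),1)$.

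Conversely, during one oscillation around a time with $\lambda=1$, the solution is within $O(\varepsilon^2)$ of a frozen orbit. Hence, uniformly in $\psi$,

$$\sup_{t\ge0}|x(t)|=X(I_0,1)+O\big((\varepsilon\ln\tfrac1\varepsilon)^{3/8}\big). \tag{5}$$

For fixed $\psi$ with $\sin\psi\ne0$, the error is $O(\varepsilon)$.

### 4.2. Passage through zero stiffness

For the rest of Section 4, let $\psi=0$. Set $x=\varepsilon^{1/4}y$, $s=\varepsilon^{1/4}t$ and $\delta=\varepsilon^{3/4}$. Then

$$y''+y^3=F(s),\qquad F=\delta^{-1}\sin\delta s. \tag{6}$$

A half-cycle has length $L=\pi/\delta$. We include the limit $\delta=0$, where $F=s$ and $L=\infty$. We also allow general data $z=(y(0),y'(0))$.

For $1\le s\le L/2$, define

$$r=F^{1/3},\qquad \mu=F^{-1/2},\qquad w=r^{1/2}(y-r),\qquad p=w'/r .$$

Eq. (6) becomes

$$w'=rp,\qquad p'=-rV_w+a-bw,\qquad V=\tfrac32w^2+\mu w^3+\tfrac14\mu^2w^4, \tag{7}$$

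where $a=-r^{-1/2}r''$ and $b=r^{-1/2}(r^{-1/2})''$. Uniformly in small $\delta$,

$$F\asymp s,\quad 0\le F'/F\le 1/s,\quad \mu'=O(s^{-3/2}),\quad a=O(s^{-11/6}),\quad b=O(s^{-7/3}).$$

Put $h=\frac12p^2+V$ and $\zeta=\mu^{-1}B(1+\mu w,\mu p)$. The change of variables $(w,p)\mapsto\zeta$ is analytic in $\mu$, including at $\mu=0$. On bounded sets,

$$h=\mu^{-2}G(\mu^2|\zeta|^2),\qquad w=(2/\sqrt3)^{1/2}\operatorname{Re}\zeta+O(\mu). \tag{8}$$

We remove the rotation of $\zeta$ by setting

$$\Phi(s,J)=\int_1^s r\,G'(J/F)\,ds,\qquad \hat\zeta(s)=\zeta(s)e^{-i\Phi(s,|\zeta(s)|^2)} .$$

For $\delta>0$, the map $W_\delta(z)=\hat\zeta(L/2)$ is a homeomorphism of $\mathbb R^2$ onto $\mathbb C$.

**Lemma 2.** *For $\delta=0$, the limit $W(z)=\lim_{s\to\infty}\hat\zeta(s)$ exists and defines a homeomorphism of $\mathbb R^2$ onto $\mathbb C$. As $\delta\to0$, $W_\delta\to W$ and $W_\delta^{-1}\to W^{-1}$ locally uniformly.*

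*Proof.* Let $z$ range over a bounded set, and put $\xi=\mu w$. We have $h\ge\frac12(p^2+w^2)$ and

$$h'=-\frac{F'}{2F}\Big(\xi+\frac{\xi^2}2\Big)w^2+p(a-bw).$$

Since $-(\xi+\xi^2/2)\le\frac12$, it follows that $h'\le h/(2s)+Cs^{-11/6}(1+h)$. Thus $h\le Cs^{1/2}$ and $|\xi|\le Cs^{-1/4}$. Substituting this back gives $|h'|\le Cs^{-5/4}(1+h)$. So $h$ and $\zeta$ are bounded, uniformly in $\delta$.

Eq. (7) now reads

$$\zeta'=irG'(|\zeta|^2/F)\,\zeta+\mathcal E(\zeta,s), \tag{9}$$

where $\mathcal E$ and its derivative in $\zeta$ are $O(s^{-3/2})$ on bounded sets. Since $\Phi_J=O(s^{1/3})$, we obtain $\hat\zeta'=O(s^{-7/6})$. This integrable bound, together with continuous dependence on finite intervals, proves that $W$ exists and that $W_\delta\to W$.

Given $R$, choose $s_R$ so that $\int_{s_R}^{L/2}\sup_{|\zeta|\le R+1}|\mathcal E|\,ds<\frac12$ for all small $\delta$. Integrating Eq. (9) backward shows that $|W_\delta(z)|\le R$ implies $|\zeta(s_R)|\le R+1$. Hence preimages of bounded sets are uniformly bounded. The same holds for $W$.

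For injectivity, suppose two solutions $\zeta,\tilde\zeta$ have the same value of $W$. Put $d(s)=\sup_{s'\ge s}|\zeta-\tilde\zeta|(s')$. Integration from infinity gives

$$\big||\zeta|^2-|\tilde\zeta|^2\big|\le Cs^{-1/2}d(s).$$

Their phases $\Phi$ thus differ by $O(s^{-1/6})$, so $\zeta-\tilde\zeta\to0$. By Eq. (9), the derivative of $|\zeta-\tilde\zeta|$ is bounded in absolute value by

$$Cs^{-2/3}\big||\zeta|^2-|\tilde\zeta|^2\big|+Cs^{-3/2}d\le Cs^{-7/6}d .$$

Therefore $d(s)\le Cs^{-1/6}d(s)$, and $d=0$ for large $s$.

So $W$ is continuous, injective and proper. By invariance of domain it is a homeomorphism onto $\mathbb C$. Convergence of the inverses follows from the uniform bound on preimages. ∎

Let $z_k=(-1)^k(y,y')(kL)$, and define

$$\zeta_k=W_\delta(z_{k-1}),\qquad J_k=|\zeta_k|^2 .$$

Thus $J_k$ is the scaled action at the $k$-th extremum of the force.

Let $\mathcal R(y,y')=(-y,y')$. The reflection $s\mapsto L-s$ preserves Eq. (6). It exchanges the data $z_{k-1}$ and $\mathcal Rz_k$, and it conjugates $\zeta(L/2)$. This gives the exact recursion

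$$\zeta_{k+1}=\Sigma_\delta\big(\bar\zeta_k\,e^{-i\Theta_\delta(J_k)}\big),\qquad \Sigma_\delta=W_\delta\mathcal RW_\delta^{-1}, \tag{10}$$

where $\Theta_\delta(J)=2\Phi(L/2,J)$. By Eq. (4), for bounded $J$,

$$\Theta_\delta(J)=c_0\,\varepsilon^{-1}-c_1\,\varepsilon^{-1/4}J+O(1), \tag{11}$$

with $c_0=\sqrt3\int_0^\pi\sin^{1/3}\sigma\,d\sigma$ and $c_1=\frac7{12}\int_0^\pi\sin^{-2/3}\sigma\,d\sigma$. By Lemma 2, $\Sigma_\delta$ converges locally uniformly to $\Sigma=W\mathcal RW^{-1}$. This map is an involution that fixes $W(0)$.

We next find the peak displacement in a half-cycle with bounded $J_k$. Both quarters of the half-cycle have the same $J_k$ and, by Lemma 2, bounded data. Fix a small $\eta>0$ and use $y=r+r^{-1/2}w$.

- Where $r\le(1-\eta)\delta^{-1/3}$, we have $|y|<\delta^{-1/3}$ for small $\delta$.
- Elsewhere, Eq. (8) gives $|w|\le(2J_k/\sqrt3)^{1/2}+o(1)$.
- The variable $w$ attains this bound up to $o(1)$ in the last unit of time before $L/2$. There the phase $\Phi$ makes many turns, while $r=\delta^{-1/3}+O(\delta^{5/3})$.

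Letting $\eta\to0$ gives $\max|x|=1+\varepsilon^{3/8}\big((2J_k/\sqrt3)^{1/2}+o(1)\big)$. For $f=4+o(1)$ this becomes

$$4\max_{k\text{-th half-cycle}}|q|^3=f+\big(K(J_k)+o(1)\big)\Omega^{3/8},\qquad K(J)=12\cdot2^{1/8}\,3^{-1/4}\sqrt J . \tag{12}$$

The error is uniform in $k$ as long as $J_k$ is bounded.

### 4.3. Pumping mechanism

The next lemma shows that the passage through zero force does change the action. It is proved in Appendix B.

**Lemma 3.** *The function $h_\infty=\sqrt3\,|W|^2$ satisfies*

$$h_\infty(1,0)<0.5,\qquad 0.52\le h_\infty(0,0)\le1.05,\qquad h_\infty(-1,0)>1.08 .$$

Define

$$M(j)=\max_{|\zeta|^2\le j}|\Sigma(\zeta)|^2,\qquad j_1=|W(0)|^2,\qquad j_{n+1}=M(j_n),\qquad K_n=K(j_n). \tag{13}$$

These constants depend only on the parameter-free equation $y''+y^3=s$.

The function $M$ is continuous. It is strictly increasing because $\Sigma$ is an open map. Since $\Sigma W(1,0)=W(-1,0)$, Lemma 3 gives $j_2>j_1$. By induction,

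$$K_1<K_2<K_3<\cdots,\qquad 5.4<K_1<7.8 .$$

Let $j_\infty$ and $K_\infty$ be the limits, possibly infinite. If $j_n\le j<j_{n+1}$, then $M(j)\ge j_{n+1}$. Hence $M(j)>j$ on $[j_1,j_\infty)$.

Call $l\to l'$ a *step* if $j_1\le l\le l'<M(l)$ and $l'>j_1$. We show that sequences of steps are realized by the particle starting from rest, for suitable $f$. The argument uses the large twist in Eq. (11), in the spirit of the anti-integrable limit [15].

Say that a compact interval of amplitudes in $[3,5]$ has *type* $(l_1,\dots,l_k)$ if:

- its length is at most $C_0\Omega$;
- $|J_m-l_m|\le\eta$ throughout it, for all $m\le k$;
- a continuous branch of $\phi_k=-\arg\zeta_k-\Theta_\delta(J_k)$ covers an interval of length $8\pi$ on it.

**Lemma 4.** *There is a constant $C_0$ with the following property. Fix a finite set of steps, then a sufficiently small $\eta>0$. For all sufficiently small $\Omega$:*

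*(a) Every interval of length $\Omega^{1/2}$ in $[3,5]$ contains an interval of type $(j_1)$.*

*(b) For every $k$, if $l_k\to l_{k+1}$ is one of the fixed steps, each interval of type $(l_1,\dots,l_k)$ contains two disjoint intervals of type $(l_1,\dots,l_{k+1})$.*

*Proof.* (a) We have $\zeta_1\to W(0)\ne0$. By Eq. (11),

$$\phi_1=-c_0(2f)^{1/3}/\Omega+O(\Omega^{-1/4}).$$

So $\phi_1$ changes by at least $c\,\Omega^{-1/2}$ across the given interval. Divide the interval into at most $2\Omega^{-1/2}/C_0$ pieces of length at most $C_0\Omega$. On one piece the change is at least $cC_0/2$, which exceeds $8\pi$ if $C_0$ is large.

(b) Write the step as $l\to l'$. On the circle $|\zeta|^2=l$, the function $|\Sigma|^2$ attains the value $M(l)>l'$.

It also takes a value below $l'$. To see this, note that $M(l')>l$, and choose $l''\in(j_1,l')$ with $M(l'')>l$. The image under $\Sigma$ of the disc $|\zeta|^2\le l''$ is connected. It contains $W(0)$ and a point outside the circle, so it meets the circle. At a meeting point $|\Sigma|^2\le l''$, because $\Sigma$ is an involution.

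Hence there is an arc of the circle on which $|\Sigma|^2$ runs from $l'-\eta_0$ to $l'+\eta_0$ and stays positive, for some $\eta_0>0$. Choose two disjoint intervals of amplitudes that $\phi_k$ maps onto different lifts of this arc.

By Eq. (10), on either interval $\zeta_{k+1}$ is uniformly close to $\Sigma(\sqrt l\,e^{i\phi_k})$ when $\eta$ and $\Omega$ are small. Therefore $\arg\zeta_{k+1}$ has bounded oscillation there. Moreover, on some subinterval $J_{k+1}$ runs between $l'-\eta$ and $l'+\eta$ without leaving that range.

This subinterval has length $O(\Omega)$, so $c_0/\varepsilon$ varies on it by $O(1)$. By Eq. (11), $\phi_{k+1}$ changes by at least $c\,\eta\,\Omega^{-1/4}-O(1)>8\pi$. All constants depend only on the finite set of steps, and not on $k$. ∎

## 5. Escape envelope

### 5.1. Dependence on the phase

**Theorem 1.** *Let*

$$f_0(\psi)=4\,X\Big(\tfrac{\sqrt2}{3}|\sin\psi|,\,1\Big)^{-3}.$$

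*There is a constant $C$ such that, for all sufficiently small $\Omega$ and all $\psi$,*

$$|f^\pm-f_0(\psi)|\le C\big(\Omega\ln\tfrac1\Omega\big)^{3/8}.$$

*For fixed $\psi$ with $\sin\psi\neq0$, the error is $O(\Omega)$. Moreover, $f_0(0)=4$ and $f_0(\pi/2)=1$.*

*Proof.* With $t=2\tau$, Eq. (1) reads $q_{tt}+q^3=\frac f4\sin(\frac\Omega2t+\psi)$. By Lemma 1(b), all $f\le4\lambda_0$ are safe.

For $f\ge4\lambda_0$ we have $\varepsilon\le C\Omega$, so Eq. (5) applies. Such an amplitude is safe if $f\sup|x|^3<4$ and escaping if $f\sup|x|^3>4$. This gives both estimates. Finally, $X(0,1)=1$ and $X(\sqrt2/3,1)=4^{1/3}$. ∎

For cosine forcing, the limiting value $2.094$ from [7] is thus more than twice the true threshold. For sine forcing it is about half.

### 5.2. Breakup of the envelope

**Theorem 2.** *Let $\psi=0$ and $K_1<K_*<K_\infty$. There is an integer $n_0$ such that, for every sufficiently small $\Omega$, the interval*

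$$\big[\,4-K_*\Omega^{3/8},\ 4-K_*\Omega^{3/8}+\Omega^{1/2}\,\big]$$

*contains:*

*(a) uncountably many safe amplitudes;*

*(b) for every $n\ge n_0$, an interval of amplitudes whose first escape occurs in the $n$-th half-cycle;*

*(c) uncountably many boundary points of the safe set.*

*Proof.* Let $K(j)=K_*$, and choose $l$ with $j_1<l<\min(j,j_2)$. Then $j_1\to l$ and $l\to l$ are steps. Since $M(J)-J$ has a positive minimum on $[l,j]$, there is also a chain of steps

$$l=l^{(0)}<\dots<l^{(m-1)}<j<l^{(m)}.$$

Apply Lemma 4 to these finitely many steps, with $\eta$ smaller than the distance from $j$ to every level. By Eq. (12), a half-cycle at a level below $j$ has $\max|q|<1$. A half-cycle at level $l^{(m)}$ has $\max|q|>1$.

The intervals of types $(j_1,l,\dots,l)$ form a nested binary tree. Each infinite branch has a nonempty intersection consisting of safe amplitudes. Different branches have disjoint intersections, which proves (a).

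Any node of the tree can instead be continued by $l^{(1)},\dots,l^{(m)}$. This proves (b) with $n_0=m+2$.

Each node therefore contains both safe and escaping amplitudes, and hence a boundary point of the safe set. By compactness, so does the intersection along each branch. This proves (c). ∎

### 5.3. The three-eighths law

**Theorem 3.** *Let $\psi=0$, and let $K_1<K_2<\cdots$ be given by Eq. (13). For every fixed $n$, as $\Omega\to0$,*

$$f^+=4-(K_1+o(1))\,\Omega^{3/8},\qquad f_n=4-(K_n+o(1))\,\Omega^{3/8}.$$

*For every fixed $n$ and all sufficiently small $\Omega$,*

$$K_n\,\Omega^{3/8}\le4-f^-\le C\big(\Omega\ln\tfrac1\Omega\big)^{3/8}. \tag{14}$$

*In particular, $f^+-f^-=\Omega^{3/8+o(1)}$.*

*Proof.* By Theorem 1, only amplitudes $f=4+o(1)$ need be considered.

Since $J_1\to j_1$, Eq. (12) gives $f^+\le4-(K_1-o(1))\Omega^{3/8}$. Theorem 2(a), with $K_*$ arbitrarily close to $K_1$, gives the reverse inequality.

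Eq. (10) implies $J_{k+1}\le M(J_k)+o(1)$. Hence $J_k\le j_k+o(1)$ for $k\le n$, and Eq. (12) gives $f_n\ge4-(K_n+o(1))\Omega^{3/8}$.

Conversely, fix $K_*<K_n$. By continuity of $M$, there is a chain of steps $j_1=l_1<\dots<l_n$ with $K(l_n)>K_*$. Lemma 4 realizes it at some $f=4-K_*\Omega^{3/8}+O(\Omega^{1/2})$. By Eq. (12), this amplitude escapes within $n$ half-cycles. This proves the formula for $f_n$.

Eq. (14) follows from $f^-\le f_{n+1}$ and Theorem 1. The last claim follows because $K_2>K_1$. ∎

## 6. Concluding remarks

At low frequency, the escape threshold of the quartic well varies by a factor of four with the forcing phase. For sine forcing, repeated passage through zero stiffness lowers the threshold by an amount $\Omega^{3/8+o(1)}$. Each additional half-cycle of observation changes the leading coefficient. An amplitude can be safe forever while a smaller one escapes, and escape can follow an arbitrarily long period of bounded motion. Thus irregular, time-dependent thresholds of the kind reported in [7] provably occur in this model, here on the low-frequency branch.

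Two questions are left open. We have not closed the logarithmic gap in Eq. (14), nor decided whether $K_\infty$ is infinite. The results are also asymptotic in $\Omega$ and do not cover the minimum near $\Omega\approx1.14$, for which the approximation of [7] remains the available description.

## Appendix A. Construction of the invariant tori

We adapt Neishtadt's averaging [10], using weights that follow the degeneration of the frequency.

**Scaling.** Put $I=\iota u$, $\sigma=\varepsilon t+\psi$ and

$$\nu=\varepsilon\iota^{-4/3},\qquad \ell=\iota+|\sin\operatorname{Re}\sigma|,\qquad \kappa=(\iota/\ell)^{5/6}\le1 .$$

Let $D_\rho$ be the complex domain $|u-1|<\rho$, $|\operatorname{Im}\theta|<\rho$, $|\operatorname{Im}\sigma|<\rho\ell$.

On $D_\rho$, the point $(I,\sin\sigma)/\ell$ is within $O(\rho)$ of the compact real set $\{I\ge0,\ I+|\lambda|=1\}$, and $\arg I=O(\rho)$. The properties listed in Section 3 therefore give, on $D_{\rho_0}$ for a fixed small $\rho_0$,

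$$|\omega|\asymp\ell^{1/3},\qquad|\omega_I|\le C\ell^{-2/3},\qquad|S|\le C(\iota/\ell)^{1/2}.$$

Define $\|P\|_{\rho,j}=\sup_{D_\rho}|P|/(\kappa^j\ell^{1/3})$ for $j=1,2$. In the variables $(\theta,u)$, the Hamiltonian (3) is $\mathcal H/\iota+P_0$, where $P_0=\varepsilon\iota^{-1}S\cos\sigma$. The $\theta$-average $\langle P_0\rangle$ vanishes, and $\|P_0\|_{\rho_0,1}\le C\nu$.

**Averaging.** Consider a Hamiltonian $\mathcal H/\iota+Z(u,\sigma)+P$. Let $\chi$ be the zero-mean solution of $\omega\chi_\theta=P-\langle P\rangle$, and let $\varphi^\vartheta$ be its Hamiltonian flow at fixed $\sigma$. The transformation $\varphi^1$ replaces $Z$ by $Z+\langle P\rangle$ and $P$ by

$$P_+=\int_0^1\Big(\{Z+(1-\vartheta)\langle P\rangle+\vartheta P,\chi\}-\varepsilon\chi_\sigma\Big)\circ\varphi^\vartheta\,d\vartheta .$$

We have $|\chi|\le C\kappa^j\|P\|_{\rho,j}$ and $\varepsilon\ell^{-4/3}\le\nu\kappa$. Apply Cauchy estimates with radii proportional to $d$ in $(u,\theta)$ and to $d\ell$ in $\sigma$. Provided $C\|P\|_{\rho,j}\le d^2$, they give

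$$\|P_+\|_{\rho-d,2}\le C\Big(\frac\nu d+\frac{\|Z\|_{\rho,j}+\|P\|_{\rho,j}}{d^2}\Big)\|P\|_{\rho,j}. \tag{A.1}$$

The transformation moves points by at most $C\|P\|_{\rho,j}/d$.

A first step with $j=1$ and $d=\rho_0/4$ leaves $Z=0$ and a remainder of norm $O(\nu^2)$. Then take $j=2$ and $d=C_1\nu$, with $C_1$ large. By Eq. (A.1), each further step halves the remainder, while $\|Z\|$ stays $O(\nu^2)$. After $\lfloor\rho_0/(4d)\rfloor$ steps we have, on $D_{\rho_0/2}$,

$$|Z|\le C\nu^2\iota^{5/3}\ell^{-4/3},\qquad |P|\le Ce^{-c/\nu}\le C\varepsilon^{cA^{4/3}}. \tag{A.2}$$

The total change of variables is $O(\nu)$, and $c$ does not depend on $A$.

**Twist.** Without $P$, the period map rotates $\theta$ by

$$T(u)=\varepsilon^{-1}\int_0^{2\pi}(\omega+Z_u)\,d\sigma .$$

Since $\int_0^{2\pi}\ell^{-4/3}d\sigma\le C\iota^{-1/3}$, on a fixed complex disc about $u=1$ we have

$$g(u):=\frac\varepsilon\iota T'(u)=\Gamma(\iota u)+O(\nu^2),\qquad \Gamma(I)=\int_0^{2\pi}\omega_I(I,\sin\sigma)\,d\sigma .$$

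The function $g$ is uniformly bounded on this disc. By Eq. (4) and dominated convergence,

$$\Gamma(0+)=-\tfrac7{12}\int_0^{2\pi}|\sin\sigma|^{-2/3}d\sigma\ne0 .$$

As $\Gamma$ is analytic for $I>0$, it has finitely many zeros in $(0,2]$, each of finite order. Thus $\max_{k\le m}|g^{(k)}(1)|\ge c$, with $m$ and $c$ independent of $\iota$ and $A$. Taylor's formula and the equivalence of norms on polynomials of degree at most $m$ give a point $u_0\in[1,1+\varepsilon]$ with $|g(u_0)|\ge c\,\varepsilon^m$.

Put $u=u_0\pm\varepsilon^{m+2}\varrho$, with the sign of $g(u_0)$, and $\gamma=\varepsilon^{m+1}\iota|g(u_0)|$. Then $\varepsilon^{2m+2}\le\gamma\le1$. The remainder $P$ changes the period map in $(\theta,u)$ by $O(\varepsilon^{-2}\sup|P|)$. Choose $A$ large in Eq. (A.2). On a fixed complex neighborhood of the annulus $0\le\varrho\le1$, the period map is then

$$\theta_1=\theta+T(u_0)+\gamma\big(\varrho+O(\varepsilon)\big),\qquad \varrho_1=\varrho+\gamma\,O(\varepsilon). \tag{A.3}$$

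**Invariant curve.** Every closed curve encircling the annulus meets its image, because the original period map preserves area in the plane.

Moser's small-twist theorem [16, §§32–34] applies to real-analytic maps of the form (A.3) with this intersection property. It provides an invariant encircling curve once the two $O(\varepsilon)$ terms are below a constant independent of $\gamma\in(0,1]$ and of the constant rotation. The flow of this curve is the required torus, and on it $|I-\iota|\le C\nu\iota$. This proves (a).

For (b), fix $\iota$ by $X(\iota,0)=\frac12$. Then $\ell\asymp1$, and the same estimates hold uniformly for a small force factor. The corresponding $\Gamma(\iota)$ is close to $2\pi\omega_I(\iota,0)>0$. The resulting torus encloses the rest state and lies in $|x|<1$. ∎

## Appendix B. Proof of Lemma 3

Here $y''=s-y^3$, so $a=\frac29s^{-11/6}$ and $b=\frac7{36}s^{-7/3}$. By Eq. (8), $h(s)\to h_\infty$. We first bound the drift of $h$ for $s\ge2$, and then enclose three solutions on $[0,2]$.

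**Drift for $s\ge2$.** Put $Q=w^2p+\frac29p^3$ and

$$\Lambda=h-\alpha_1w+\alpha_2w^2-\alpha_3Q,\qquad (\alpha_1,\alpha_2,\alpha_3)=\big(\tfrac29s^{-13/6},\ \tfrac7{72}s^{-8/3},\ \tfrac16s^{-11/6}\big).$$

At $s=2$ the three coefficients are below $0.0495$, $0.0154$ and $0.0468$. With $\xi=\mu w$, Eq. (7) gives

$$\begin{aligned}\Lambda'={}&\frac{w^2}{6s^2}\Big[(\tfrac32+\xi)w^2+2(1+\tfrac\xi3)p^2\Big]-\alpha_1'w+\alpha_2'w^2-\alpha_3'Q\\&-\alpha_3(w^2+\tfrac23p^2)(a-bw).\end{aligned}\tag{B.1}$$

Suppose that $h\le H\le1.45$ on $[s_1,s_2]$, where $s_1\ge2$. Write $V=kw^2$ with $k=\frac32+\xi+\frac14\xi^2$. Since $\xi^2k=\mu^2V<\frac34$, we have $|\xi|<1$. On this range,

$$k\ge\tfrac34,\qquad k\ge1+\tfrac\xi3,\qquad k^2\ge\tfrac32+\xi .$$

It follows that $w^2+\frac23p^2\le\frac43H$, $|w|<1.4$ and $|Q|\le\frac89H^{3/2}$.

The first term of Eq. (B.1) lies between $0$ and $(4Vh-3V^2)/(6s^2)\le2H^2/(9s^2)$. The integral of the last term is bounded in absolute value by

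$$H\int_2^\infty(a^2+1.4\,ab)\,ds<0.0051\,H .$$

Also, $\alpha_j(s_2)+\int_{s_1}^{s_2}|\alpha_j'|\,ds\le\alpha_j(2)$. Set

$$e(H)=0.058\,H^{1/2}+0.026\,H+0.042\,H^{3/2}.$$

Then

$$|\Lambda-h|\le e(H),\qquad -e(H)\le h(s_2)-\Lambda(s_1)\le e(H)+H^2/9 . \tag{B.2}$$

We shall use $e(0.5)<0.07$, $e(1.1)<0.14$ and $e(1.45)<0.181$. At $s=2$,

$$r=1.25992\ldots,\qquad r'=0.20998\ldots,\qquad p=r^{-1/2}\big(y'-r'+(y-r)/12\big).$$

**Data $(0,0)$.** Successive integration on $[0,2]$ gives $s^3/6-s^{11}/23760\le y\le s^3/6$. Hence $y^3$ lies between $0.817\,s^9/216$ and $s^9/216$. Integrating again,

$$1.247\le y(2)\le1.263,\qquad 1.525\le y'(2)\le1.613 .$$

Thus $|w|\le0.015$ and $1.17\le p\le1.251$ at $s=2$. This gives $h(2)<0.79$ and $0.66\le\Lambda(2)\le0.77$.

Take $H=1.1$ in Eq. (B.2). It gives $0.52\le h\le1.05$ as long as $h\le1.1$, and therefore for all $s\ge2$.

**Data $(1,0)$.** Put $y_*=\sqrt{2/3}$. The equation can be written as

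$$y''+2y=s+2y_*^3-N(y),\qquad N(y)=(y-y_*)^2(y+2y_*),$$

where $0\le N\le0.1$ for $0.62\le y\le1.005$. Without $N$, the solution is

$$\bar y=\frac s2+y_*^3+(1-y_*^3)\cos(\sqrt2\,s)-\frac{\sin(\sqrt2\,s)}{2\sqrt2}.$$

It has one minimum in $(0,2)$, where $\tan(s/\sqrt2)=2\sqrt2(1-y_*^3)$. On $[0,2]$ it satisfies $0.732\le\bar y\le1.002$. Also $\bar y(2)>1.001$ and $0.777<\bar y'(2)<0.778$.

Variation of constants gives

$$y(s)=\bar y(s)-\int_0^s\frac{\sin(\sqrt2(s-t))}{\sqrt2}\,N(y(t))\,dt .$$

The kernel is nonnegative for $s\le2$, and its integral is at most 1. By continuation, $\bar y-0.1\le y\le\bar y$ on $[0,2]$. Differentiating the formula gives $-0.071\le y'(2)-\bar y'(2)\le0.049$.

Hence $-0.41\le w\le0$ and $0\le p\le0.54$ at $s=2$. This gives $h(2)<0.36$ and $\Lambda(2)<0.38$. Eq. (B.2) with $H=0.5$ now yields $h<0.48$ for all $s\ge2$.

**Data $(-1,0)$.** As long as $y\ge-1$, we have $y''\le1+s$, and so

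$$y\le-1+s^2/2+s^3/6 .$$

This bound gives $-y^3>\frac12$ for $s\le\frac12$. Hence $y''\ge\frac12$ and $y\ge-1+s^2/4$ up to the first zero of $y$. That zero cannot occur before $s=1$.

There is no second zero in $[0,2]$. Otherwise $0\le y\le7/3$ between two zeros less than one unit apart, and Wirtinger's inequality would give

$$\pi^2\int y^2\le\int y'^2=\int(y^4-sy)\le\tfrac{49}9\int y^2,$$

which is impossible.

Therefore $y''\le s+(1-s^2/4)^3$ on all of $[0,2]$, and

$$\int_0^2y\,ds=-2+\int_0^2\tfrac12(2-s)^2y''\,ds\le-2+\tfrac23+\tfrac{65}{63}=-\tfrac{19}{63}.$$

The energy $E=\frac12y'^2+\frac14y^4-sy+\frac34s^{4/3}=\frac12y'^2+rV$ satisfies $E'=r-y$. Thus

$$E(2)\ge\tfrac14+\tfrac34\,2^{4/3}+\tfrac{19}{63}>2.44 .$$

Since $V\ge w^2/2$, we have $|y'(y-r)|\le E/r$. At $s=2$, the triangle inequality then gives

$$\sqrt{2rh}\ge\sqrt{2E\big(1-\tfrac1{12r}\big)}-r'>1.92 .$$

So $h(2)>1.45$. If $h_\infty<1.45$, apply Eq. (B.2) from the last time at which $h=1.45$. It gives $h_\infty\ge1.45-2e(1.45)>1.08$. ∎

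## References

[1] O. V. Gendelman, Escape of harmonically forced classical particle from an infinite-range potential well, arXiv:1704.06924.

[2] O. V. Gendelman, G. Karmi, Basic mechanisms of escape of a harmonically forced classical particle from a potential well, arXiv:1812.10544.

[3] M. Farid, O. V. Gendelman, Escape of a forced-damped particle from weakly nonlinear truncated potential well, arXiv:1910.08545.

[4] G. Karmi, P. Kravetc, O. Gendelman, Analytic exploration of safe basins in a benchmark problem of forced escape, arXiv:2104.14590.

[5] P. Kravetc, O. Gendelman, A. Fidlin, Dynamical integrity of the safe basins in a problem of forced escape, Chaos 34 (2024) 083118.

[6] A. Genda, A. Fidlin, O. Gendelman, Dynamics of forced escape from asymmetric truncated parabolic well, Z. Angew. Math. Mech. (2023), doi:10.1002/zamm.202200567.

[7] M. Farid, Escape dynamics of a particle from a purely-nonlinear truncated quartic potential well under harmonic excitation, arXiv:2105.08794.

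[8] G. R. Morris, A case of boundedness in Littlewood's problem on oscillatory differential equations, Bull. Austral. Math. Soc. 14 (1976) 71–93.

[9] V. I. Arnold, On the behavior of an adiabatic invariant under slow periodic variation of the Hamiltonian, Soviet Math. Dokl. 3 (1962) 136–140.

[10] A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984) 133–139.

[11] M. Bartuccelli, G. Gentile, J. A. Wright, Stable dynamics in forced systems with sufficiently high/low forcing frequency, arXiv:1506.08012.

[12] S. Sato, M. Sano, Y. Sawada, Universal scaling property in bifurcation structure of Duffing's and of generalized Duffing's equations, Phys. Rev. A 28 (1983) 1654.

[13] G. Eilenberger, K. Schmidt, Poincaré maps of Duffing-type oscillators and their reduction to circle maps. I. Analytic results, J. Phys. A 25 (1992) 6335.

[14] L. D. Landau, E. M. Lifshitz, *Mechanics*, 3rd ed., Pergamon, 1976.

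[15] S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199–219.

[16] C. L. Siegel, J. K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.
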